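\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\fF}{\mathfrak F}
\newcommand{\fn}{\mathfrak n}
\newcommand{\se}{\mathsf e}
\newcommand{\sg}{\mathsf g}
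\newcommand{\DF}{\,\mathcal DF}
\newcommand{\DG}{\,\mathcal DG}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Curv}{Curv}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vac}{vac}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\Cyl}{Cyl}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\sech}{sech}

\title{Quantum abelian duality as an equivalence of functorial field theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct $p$-form Maxwell theory, in every dimension and for every torus, as a unitary quantum field theory in Segal's sense on oriented Riemannian bordisms with product collars.
The construction includes all flux sectors, torsion, $\theta$-terms, and sources.
We then prove abelian duality as an isomorphism of these field theories.
The Fourier transform on differential cohomology exchanges Wilson and 't~Hooft operators and intertwines the amplitudes of every bordism, up to an explicit invertible topological theory built from the Euler characteristic and the signature.
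In odd dimensions no correction is needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Abelian duality says that two quantum field theories with different fields are one theory.
On an $n$-manifold, a $p$-form gauge field at coupling $\kappa$ should be interchangeable with an $(n-p-2)$-form gauge field at coupling $1/\kappa$.
The best known instances are:
\begin{itemize}
\item $S$-duality $\tau\mapsto-1/\tau$ of the photon in four dimensions;
\item $T$-duality of $\sigma$-models with flat torus target in two dimensions; and
\item the identification of the photon with a periodic scalar in three dimensions.
\end{itemize}
Elliott, Gwilliam, Saberi, and Williams \cite{EGSW} recently turned the classical statement into an isomorphism of derived stacks.
They observe that the quantum statement, which should be a Fourier transform matching operators and path integrals, still lacks a full mathematical treatment.
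Parts of it are known: dual theories have isomorphic Hilbert spaces, and their partition functions agree up to a simple factor.
What has been missing is the structure that contains both parts, namely a quantum Maxwell theory that can be cut and glued.

In outline,
\begin{itemize}
\item we construct that theory, with Hilbert spaces for hypersurfaces, trace class operators for bordisms, and an exact gluing law;
\item we show that the Fourier transform is an isomorphism with the dual theory tensored with an invertible topological theory; and
\item we show that it matches Wilson operators with 't~Hooft operators, on hypersurfaces and in the bulk.
\end{itemize}
The precise statements are Theorems~\ref{thm: construction} and~\ref{thm: duality}.
We begin with an example, and then describe the results and their relation to earlier work.

\subsection{Duality as a Fourier transform: the picture in three dimensions}

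Let $Y$ be a closed connected oriented Riemannian surface.
A circle-valued function on $Y$ amounts to a point of the circle, a winding class in $H^1(Y;\ZZ)$, and a function of mean zero.
A $U(1)$-connection up to gauge amounts to a degree in $\ZZ$, a point of the Jacobian torus, and a coexact $1$-form.
The two lists are Pontryagin dual term by term, so a Fourier transform carries wave functions of the scalar to wave functions of the photon.

Now let $Y$ bound a $3$-manifold $M$.
In each theory the path integral over $M$ should be a wave function.
That of the scalar is supported on functions whose winding class extends over $M$.
That of the photon is invariant under the flat connections that extend over $M$.
By Lefschetz duality these two properties are Fourier transforms of each other.
We prove that the wave functions themselves are.

The main difficulty comes before duality.
The inner product of the wave functions of $M_1$ and $M_2$ must be the partition function of $M_1\cup_Y\overline M_2$.
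That number is a product of regularized determinants, covolumes of lattices, orders of torsion groups, and a theta series.
No factor glues on its own, and we must show that the product does.

Once gluing is known, duality follows by a short argument.
The matrix coefficients of Wilson and 't~Hooft operators between two such wave functions become correlation functions on a \emph{closed} manifold, where Poisson summation applies.
Since these operators act irreducibly, their matrix coefficients determine the wave functions.

\subsection{An overview of the results}

Fix $n\ge2$, $0\le p\le n-2$, a lattice $\Lambda$, and a coupling matrix $K$, which combines a metric on $\Lambda\otimes\RR$ with a possible $\theta$-term.
We attach to these data a field theory $Z$.
Let $Z^\vee$ be the theory attached to $n-p-2$, the dual lattice, and $K^{-1}$.
For every bordism $X\colon Y_0\to Y_1$ the Fourier transforms satisfy
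\[
\fF_{Y_1}\,Z(X)=\alpha(X)\,Z^\vee(X)\,\fF_{Y_0},
\]
where
\begin{equation}\label{eqn: alpha}
\alpha(X)=
\begin{cases}
|\det K|^{(-1)^p\chi(X)/2}\,\exp\!\big(-\tfrac i2\,\sigma(X)\arg\det K\big)& n\text{ even},\\
1& n\text{ odd}.
\end{cases}
\end{equation}
Here $\chi$ is the Euler characteristic, and $\sigma$ is the signature, taken to be zero unless $4$ divides $n$.
In four dimensions, Witten's modular transformation law for the partition function thus becomes a statement about the whole theory.

Our setting has three limits.
Metrics are Riemannian, and are products near every hypersurface along which we cut, although they are arbitrary elsewhere.
Line operators and their higher analogues are smeared.
We do not cut along corners.

\subsection{On earlier work, and what is new}

On closed manifolds, the duality of partition functions is due to Witten \cite{Wit} and Verlinde \cite{Ver} in four dimensions, and to Donnelly, Michel, and Wall \cite{DMW} for all $n$ and $p$.
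The latter found the role of the Cheeger--M\"uller theorem, and Proposition~\ref{prp: closed} is their computation with sources added.
See also \cite{MS,Jia}.
On a single hypersurface, Freed, Moore, and Segal \cite{FMS} described the Hilbert space as a representation of a Heisenberg group in which duality is manifest, and we use their description.
Becker, Benini, Schenkel, and Szabo \cite{BBSS} proved duality for $C^*$-algebras of observables on globally hyperbolic spacetimes, and Elliott \cite{Ell} compared expectation values using factorization algebras.

On the side of gluing, the axioms are Segal's \cite{Seg}.
Pickrell \cite{Pic} verified them for $P(\phi)_2$.
Kandel \cite{Kan} did so for the massive free scalar in even dimensions, on the bordism category used here, and we follow these authors in realizing states by Gaussian measures.
For the compact boson on surfaces see \cite{Pos,GKR}.
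D\'iaz-Mar\'in and Oeckl \cite{DO} quantized affine spaces of abelian Yang--Mills solutions on manifolds with boundary.
Their gluing law holds up to a factor and under an integrability hypothesis.
Our appendix is a variant, for the non-elliptic operator $d^*d$, of the determinant formula of Burghelea, Friedlander, and Kappeler \cite{BFK,Lee}.
Its use of a resolvent trace is in the spirit of \cite{Car}.

To our knowledge, two things are new: the exact gluing law for compact $p$-form gauge theory, and duality for the amplitudes of arbitrary bordisms.

\section{The mathematical setting}

Throughout, $n\ge2$ and $0\le p\le n-2$.
We write $k=p+1$ and $l=n-k$ for the degrees of the field strength and its dual.
We fix a lattice $\Lambda$ of rank $r$ and put $V=\Lambda\otimes\RR$.
Forms take values in $V$.
The superscript $\vee$ marks the corresponding object with $k,\Lambda$ replaced by $l$ and $\Lambda^\vee=\mathrm{Hom}(\Lambda,\ZZ)$.
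Restriction of forms means pullback, and $\Omega^j(M,\partial M)$ consists of the forms that restrict to zero on $\partial M$.

\subsection{On field theories}

A \emph{bordism} $X\colon Y_0\to Y_1$ is a compact oriented Riemannian $n$-manifold whose metric is a product near the boundary, with an isometry $\partial X\cong\overline Y_0\sqcup Y_1$.
It also carries a \emph{source} $(u,w)$, where $u$ is a smooth $V$-valued $k$-form, $w$ is a smooth $V^*$-valued $l$-form, and both are supported in the interior.
We write $\Cyl_t$ for $[0,t]\times Y$ with zero source.

\begin{dfn}\label{dfn: theory}
A \emph{unitary field theory} assigns a Hilbert space $\cH(Y)$ to each closed oriented Riemannian $(n-1)$-manifold and a trace class operator $Z(X)\colon\cH(Y_0)\to\cH(Y_1)$ to each bordism, subject to the following axioms.
\begin{enumerate}
\item Both assignments are natural for isometries and take disjoint unions to tensor products.
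\item $\cH(\overline Y)$ is the conjugate of $\cH(Y)$, and $Z(\overline X)=Z(X)^*$.
\item $Z(X'\circ X)=Z(X')Z(X)$.
\item If $X\colon Y\to Y$ closes up to $M$, then $\Tr Z(X)=Z(M)$.
\item $Z(\Cyl_t)\to1$ strongly as $t\to0$.
\end{enumerate}
\end{dfn}

\subsection{On differential characters}

The fields are the differential characters $\hat H^k(M)$ with coefficients in $\Lambda$ \cite{CS}.
A character $x$ is a homomorphism from smooth $p$-cycles to $V/\Lambda$ with a curvature $F_x$, so that $x(\partial\Sigma)=\int_\Sigma F_x$.
It has a class $c(x)\in H^k(M;\Lambda)$.
The flat characters form $H^p(M;V/\Lambda)$, and the characters with $c(x)=0$ are those defined by $p$-forms.

For $a\in\hat H^k(\partial M)$, let $\Curv(M;a)$ be the set of curvatures of characters on $M$ that restrict to $a$.
As $V/\Lambda$ is divisible, a closed form $F$ lies in this set exactly when $\int_\Sigma F\equiv a(\partial\Sigma)$ for all $k$-chains $\Sigma$ with boundary in $\partial M$.
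The set is nonempty exactly when $c(a)$ extends over $M$.
It is then a union of cosets of $d\Omega^p(M,\partial M)$, permuted simply transitively by $H^k(M,\partial M;\Lambda)/\Tors$.

On a closed oriented $(n-1)$-manifold $Y$, the product of characters gives a pairing $\langle x,y\rangle\in\RR/\ZZ$ of $\hat H^k(Y)$ with $\hat H^l(Y;\Lambda^\vee)$.
It equals $\int_Y\beta\wedge F_y$ if $x$ is defined by a form $\beta$, and $\pm\int_Yx\cup c(y)$ if $x$ is flat.
Write $[F,G]=\int_MF\wedge G$.
If $Y=\partial M$, then
\begin{equation}\label{eqn: stokes}
[F,G]\equiv\langle x,y\rangle\pmod\ZZ\qquad\text{for }F\in\Curv(M;x),\ G\in\Curv^\vee(M;y).
\end{equation}

Let $\cG(Y)$ be the group of characters with harmonic curvature.
It is an extension of $H^k(Y;\Lambda)$ by a torus.
Every character is uniquely $h+v$, with $h\in\cG(Y)$ and $v$ a coexact $p$-form.
For $N>0$, let $\cV_N$ be the span of the coexact eigenforms of the Laplacian with eigenvalue at most $N^2$, and put $\cG_N=\cG\times\cV_N$.
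The pairing respects these decompositions and makes $\cG_N^\vee$ the Pontryagin dual of $\cG_N$; see \cite{HLZ,FMS}.

\subsection{On couplings}

A \emph{coupling} is an inner product $\kappa$ on $V$ together with a bilinear form $\theta$ satisfying $\theta^T=(-1)^k\theta$.
We require $\theta=0$ unless $n=2k$.
All $L^2$ norms are defined using $\kappa$, and the action is
\[
S(F)=\pi\|F\|^2-i\pi\int_M\theta(F\wedge F).
\]
Put $K=\kappa-i\theta$ for $k$ even and $K=\kappa+\theta$ for $k$ odd.
The \emph{dual coupling} is defined by $K^\vee=K^{-1}$.
Determinants are taken in a basis of $\Lambda$, and $\arg\det K$ is the continuous branch that vanishes at $\theta=0$.\footnote{It vanishes identically unless $n=2k$ with $k$ even.}

\begin{lmm}\label{lmm: legendre}
The function $F\mapsto-S(F)+2\pi i[F,G]$ on complex $L^2$ forms has one critical point.
The critical value is $-S^\vee(G)$.
\end{lmm}

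\begin{proof}
We have $S(F)=\pi[F,\mathsf SF]$ with $\mathsf S=\kappa\star-i\theta$.
The critical point solves $\mathsf SF=iG$, and the value is $-\pi[\mathsf S^{-1}G,G]$.
This settles the case $\theta=0$.
If $n=2k$ with $k$ even, then $\mathsf S$ equals $K$ and $-\overline K$ on the eigenspaces $\star=1$ and $\star=-1$, so $\mathsf S^{-1}=\mathsf S^\vee$.
If $k$ is odd, it equals $iK^T$ and $-iK$ on $\star=i$ and $\star=-i$, so $\mathsf S^{-1}=-\mathsf S^\vee$.
That sign cancels against the one from commuting two odd forms.
\end{proof}

A \emph{weight} is a function $f=e^{-S+\ell}$ on $L^2\Omega^k(M)$, with $\ell$ continuous, affine, and complex valued.
Let $\hat f(G)$ be the value of $f(F)e^{2\pi i[F,G]}$ at its critical point.
By the lemma, $\hat f$ is a weight for the dual theory.
The weight of a source is
\[
f_{u,w}(F)=\exp\big(-S(F+u)+2\pi i[F+\tfrac12u,w]\big).
\]
It inserts a Wilson operator with current $dw$ and an 't~Hooft operator with current $du$.
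Substituting $F-u$ for $F$ gives
\begin{equation}\label{eqn: dual source}
\hat f_{u,w}=f^\vee_{w,\,-(-1)^{kl}u}.
\end{equation}

\subsection{On Gaussian integrals}

Let $\cE\subset L^2\Omega^k(M)$ be a subspace on which $S=\pi\|\cdot\|^2$.
By Stokes' theorem, $d\Omega^p(M,\partial M)$ is an example.
Given $F$, there is a unique $J$ in the complexified closure of $\cE$ such that $f(F+e)=f(F)e^{2\pi(J,e)-\pi\|e\|^2}$ for $e\in\cE$.
We define
\[
\int_{F+\cE}f\DF=f(F)\,e^{\pi(J,J)},
\]
with $(J,J)$ complex bilinear.
This is the critical value of $f$ on the complexified closure of the coset, and it is the Lebesgue integral when $\cE$ is finite dimensional.
Three properties are immediate from the formula.
\begin{itemize}
\item[(G1)] If $\cE'$ has finite codimension in $\cE$, one may integrate first along $\cE'$ and then over the quotient of the closures, with its Euclidean measure.
\item[(G2)] If $\cE_N$ increases to a dense subspace of $\cE$, the integrals converge.
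\item[(G3)] The integral is bounded in modulus by the supremum of $|f|$ on the coset.
\end{itemize}
The integral over a discrete union of cosets means the sum of the integrals.

\section{Quantum $p$-form gauge theory}

\subsection{The path integral with boundary values}

Let $M$ be a bordism.
Let $D_j(M)$ be the zeta-regularized product of the nonzero eigenvalues of $d^*d$ on $j$-forms, with relative boundary conditions.\footnote{Its zeta function is an alternating sum of those of the Hodge Laplacians in degrees at most $j$, and so is regular at zero.}
Let $T_j(M)=|\Tors H^j(M,\partial M;\Lambda)|$.
Let $R_j(M)$ be the covolume of $H^j(M,\partial M;\Lambda)/\Tors$ in the $L^2$ metric on harmonic forms, divided by $T_j(M)$.
Put
\[
t_j(M)=R_j(M)\,D_j(M)^{-1/2},\qquad \cN(M)=\prod_{j=0}^pt_j(M)^{(-1)^{p-j}}.
\]
The factors of $\cN$ come from the gauge field, the ghosts, the ghosts for ghosts, and so on.

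\begin{dfn}
For a weight $f$ and $a\in\hat H^k(\partial M)$, the \emph{path integral} is
\[
\Phi_M(a)=\cN(M)\,T_k(M)\int_{\Curv(M;a)}f\DF .
\]
Unless we say otherwise, $f$ is the weight of the source.
\end{dfn}

For closed $M$ and zero source, this is
\begin{equation}\label{eqn: closed Z}
\cN(M)\sum_{c\in H^k(M;\Lambda)}e^{-S(c_{\mathrm{harm}})},
\end{equation}
the zeta-regularized partition function of \cite{DMW}.

\subsection{The spaces of states}

Choose an orthonormal basis of coexact eigenforms of degree $p$ on $Y$, with eigenvalues $\omega_i^2$, and let $v_i$ be the coordinates of $v$.
Put
\[
\vac_Y(v)=\exp\Big(-\pi\sum\omega_iv_i^2+i\pi\int_Y\theta(v\wedge dv)\Big),\qquad
\gamma=\bigotimes_i\sqrt{2\omega_i}\,e^{-2\pi\omega_iv_i^2}dv_i .
\]
Let $dh$ be the Haar measure giving each component of $\cG(Y)$ volume one.
We define
\[
\cH(Y)=L^2\big(\cG(Y)\times\RR^\infty,\ \fn(Y)\,dh\otimes\gamma\big),
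\]
where $\fn(Y)>0$ is the constant of Proposition~\ref{prp: gluing} below.
The function spaces for $Y$ and $\overline Y$ coincide, and complex conjugation identifies $\cH(\overline Y)$ with the conjugate of $\cH(Y)$.

The functions that factor through $\cG_N$ form a subspace $\cH_N(Y)$, which is also a tensor factor of $\cH(Y)$.
The union of these subspaces is dense.
Passing from $\Psi$ to its \emph{wave function} $\Psi\cdot\vac_Y$ identifies
\begin{equation}\label{eqn: wave}
\cH_N(Y)\cong L^2\big(\cG_N,\ \fn(Y)\,\nu_N\,dx\big),\qquad dx=dh\,dv,\quad \nu_N=\prod_{\omega_i\le N}\sqrt{2\omega_i}.
\end{equation}

\subsection{The path integral is a state}

For $Y=\partial M$ and smooth $v$, put $\Psi_M(h,v)=\Phi_M(h+v)/\vac_Y(v)$.
Choose $\ve$ so that the metric is a product, and the source vanishes, within distance $2\ve$ of $Y$.
Let $\cV^\ve$ be the Hilbert space with norm $|v|_\ve^2=\sum e^{-\ve\omega_i}v_i^2$.
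By Weyl's law it has full $\gamma$-measure.

\begin{lmm}\label{lmm: bound}
The function $\Psi_M$ extends continuously to $\cG(Y)\times\cV^\ve$, and there are $C,c>0$ with
\begin{equation}\label{eqn: bound}
|\Psi_M(h,v)|\le C\,e^{-c\|F_h\|^2}\exp\Big(\pi\sum\omega_i(1-\tanh\ve\omega_i)\,v_i^2\Big).
\end{equation}
In particular $\Psi_M\in\cH(Y)$.
\end{lmm}

\begin{proof}
By the collar we mean the one of width $\ve$.
Let $\cW$ be the space of closed $k$-forms with harmonic restriction to $Y$, modulo $d\Omega^p(M,\partial M)$.
It is finite dimensional.
Represent it linearly by forms $F_0$ that are pulled back from $Y$ on the collar.
The image $\cW(h)$ of $\Curv(M;h)$ is empty or a coset of a fixed lattice, and it varies continuously with $h$.

The cosets making up $\Curv(M;h+v)$ are the sets $\{F_0+d\beta:\beta|_Y=v\}$ with $F_0\in\cW(h)$.
Let $F$ be the shortest vector in the closure of such a set.
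It depends linearly on $(F_0,v)$.
Since $v$ is orthogonal to harmonic forms, Stokes' theorem gives
\[
\int_M\theta(F\wedge F)=\int_M\theta(F_0\wedge F_0)+\int_Y\theta(v\wedge dv).
\]
Also $S$ has no cross term between $F$ and $d\Omega^p(M,\partial M)$.
Hence, with a constant independent of $h$ and $v$,
\begin{equation}\label{eqn: series}
\Psi_M(h,v)=\mathrm{const}\sum_{F_0\in\cW(h)}\exp\Big(-\pi\|F\|^2+\pi\sum\omega_iv_i^2+i\pi\!\int_M\theta(F_0\wedge F_0)+\ell(F)\Big).
\end{equation}

Write $F=F'+F''$, where $F'$ is the part of $F$ on the collar that lies in the nonzero modes of the Laplacian of $Y$.
The two terms are orthogonal, and $\ell(F)=\ell(F'')$.
We claim that
\begin{gather*}
\|F'\|^2\ge\sum\omega_i\tanh(\ve\omega_i)\,v_i^2,\qquad \|F''\|\ge c\,\|F_0\|,\\
\|F\|^2\le\|F_0\|^2+\sum\omega_i\coth(\ve\omega_i)\,v_i^2 .
\end{gather*}
On the collar, the $i$th coexact mode $s(t)$ of $\beta$ contributes $\int_0^\ve(s'^2+\omega_i^2s^2)\,dt$, with $s(0)=v_i$.
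The minimum is $\omega_i\tanh(\ve\omega_i)v_i^2$ if the far end is free, and $\omega_i\coth(\ve\omega_i)v_i^2$ if $s(\ve)=0$.
This gives the two bounds involving $v$.

For the remaining bound, let $\eta$ be a closed $V^*$-valued $l$-form that is pulled back from a harmonic form of $Y$ on the collar.
Then $[F'',\eta]=[F,\eta]=[F_0,\eta]$, so it suffices to see that these functionals separate the points of $\cW$.
Suppose they all vanish at $F_0$.
Taking $\eta$ zero on the collar shows, by Lefschetz duality, that $F_0$ is exact.
Its harmonic restriction to $Y$ is then zero, so $F_0$ defines a relative class.
This class pairs trivially with $H^l(M;V^*)$, and so vanishes.

By these bounds, the quadratic forms $\|F\|^2-\sum\omega_iv_i^2$ and $\|F''\|^2$ are $O(\|F_0\|^2+|v|_\ve^2)$.
So each term of \eqref{eqn: series} extends continuously.
Since $|\ell(F'')|\le C(1+\|F''\|)$, each term is at most $Ce^{-c\|F_0\|^2}$ times the last exponential in \eqref{eqn: bound}.
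The series therefore converges locally uniformly.
As $F_h$ is a linear function of $F_0$, it satisfies \eqref{eqn: bound}.
The right side of \eqref{eqn: bound} is square integrable because $\prod\tanh\ve\omega_i>0$.
\end{proof}

\subsection{A statement of the construction}

For $X\colon Y_0\to Y_1$, let $Z(X)$ be the Hilbert--Schmidt operator with kernel $\Psi_X$.

\begin{thm}\label{thm: construction}
For all $n\ge2$ and $0\le p\le n-2$, and every lattice $\Lambda$ and coupling $(\kappa,\theta)$, the spaces $\cH(Y)$ and operators $Z(X)$ form a unitary field theory.
Its value on a closed manifold with zero source is \eqref{eqn: closed Z}.
\end{thm}

The next section gives the proof.

\section{Gluing}\label{sec: gluing}

\subsection{The main identity and the strategy of proof}

Let $M$ be a bordism and $Y$ a closed oriented hypersurface with a product collar $U=[-\ve,\ve]\times Y$ in the interior of $M$.
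Let $M'$ and $U'$ be the results of cutting along $Y$, so that $\partial M'=\partial M\sqcup Y\sqcup\overline Y$.
A weight on $M$ is also a weight on $M'$.

Fix a bump function $\rho(t)$ supported in $(-\ve,\ve)$ and equal to $1$ near zero.
Put $\cA=\Omega(M',\partial M')$ and $\cB=\cA+\rho\,\Omega(Y)$.
Thus $\cB$ consists of the piecewise smooth forms that vanish on $\partial M$ and have equal restrictions to the two sides of $Y$.
The sequence $0\to\cA\to\cB\to\Omega(Y)\to0$ computes the real cohomology sequence of the triple $(M,\partial M\cup Y,\partial M)$.

For $a_0\in\hat H^k(\partial M)$ and $a\in\hat H^k(Y)$, the curvatures of fields that jump by $a$ across $Y$ form the set
\[
\cC(a_0,a)=\bigcup_{x\in\hat H^k(Y)}\Curv(M';a_0,x+a,x).
\]
We have $\cC(a_0,0)=\Curv(M;a_0)+d\cA^p$.
Indeed, one inclusion follows by restricting characters.
For the other, use the homotopy formula on $U$ to make the form smooth by adding an element of $d\cA^p$.
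Then test it on chains cut along $Y$, whose two new boundary contributions cancel.
In general $\cC(a_0,a)$ is empty or a coset of $\cC(0,0)$.
It is then a union of cosets of $d\cB^p$, indexed by $H^k(M,\partial M;\Lambda)/\Tors$.

\begin{prp}\label{prp: gluing}
There is a constant $\fn(Y)>0$ such that, for every $M$, every weight $f$, every $a_0$, and every $a\in\bigcup_N\cG_N(Y)$,
\[
\lim_{N\to\infty}\fn(Y)\,\nu_N\int_{\cG_N(Y)}\Phi_{M'}(a_0,x+a,x)\,dx=\cN(M)\,T_k(M)\int_{\cC(a_0,a)}f\DF .
\]
For $a=0$ the right side is $\Phi_M(a_0)$.
The constant depends only on $p,\Lambda,\kappa$ and the unoriented Riemannian manifold $Y$, and it is multiplicative under disjoint union.
\end{prp}

The proof has three steps.
\begin{enumerate}
\item We compare the determinants $D_j$ of $M$ and $M'$ with determinants of quadratic forms on finitely many modes of $Y$. This is the analytic step, and it occupies the appendix.
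\item We combine these comparisons over all degrees $j\le p$ with the regulators $R_j$.
\item We rewrite the integral over $\cG_N$ as an integral over curvatures.
\end{enumerate}

\subsection{The determinants and the zero modes}\label{sec: zero modes}

Let $A^j$ and $B^j$ be the closures of $\cA^j$ and $\cB^j$ in the graph norm of $d$.
They are the minimal domains of $d$ on $M'$ and on $M$.
We use the standard facts that these Hilbert complexes have closed ranges, compute relative cohomology, and have as Laplacians the Hodge Laplacians with relative boundary conditions \cite{BL}.

Let $C^j\subset\Omega^j(Y)$ be the span of all eigenforms with eigenvalue at most $N^2$.
Put $\cB_N=\cA+\rho\,C$ and $B_N=A+\rho\,C$.
Each Fourier coefficient of $\beta|_Y$ is continuous in the graph norm, by integration by parts on the collar.
So there is an exact sequence of complexes $0\to A\to B_N\to C\to0$.
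By the five lemma $B_N$ has the cohomology of $B$, and $\bigcup_NB_N$ is dense in $B$.

Let $C_0^j\subset C^j$ consist of the restrictions of closed forms in $B_N^j$.
Define positive definite quadratic forms on $C_0^j$ and on $C^j/C_0^j$ by
\[
\Gamma_j(a)=\min\{\|\beta\|^2:d\beta=0,\ \beta|_Y=a\},\qquad
E_j(a)=\min\{\|d\beta\|^2:\beta|_Y=a\},
\]
with $\beta\in B_N^j$.
Given a Haar measure on $C^j$ that does not depend on $M$, the product $q_j(M)=\det\Gamma_j\cdot\det E_j$ is well defined.
The collar $U$ is itself a possible choice of $M$, and the appendix proves
\begin{equation}\label{eqn: BFK}
\lim_{N\to\infty}\frac{q_j(M)}{q_j(U)}=\frac{D_j(M)}{D_j(M')}\cdot\frac{D_j(U')}{D_j(U)} .
\end{equation}

We now bring in the lattices.
For a finitely generated abelian group $L$, let $\mu(L)$ be the Haar measure on $L_\RR=L\otimes\RR$ for which $L/\Tors$ has covolume $|\Tors L|$.
These measures are multiplicative in short exact sequences.
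Write the cohomology sequence with coefficients in $\Lambda$ as
\[
\cdots\to L_A^j\to L_B^j\to L_C^j\to L_A^{j+1}\to\cdots .
\]
Let $I^j$ be the image of $L_B^j$ in $L_C^j$, and let $J^j=L_C^j/I^j$.
Then $R_j(M')$ and $R_j(M)$ are the ratios of the $L^2$ volume to $\mu(L_A^j)$ and $\mu(L_B^j)$.
The metric on cohomology induced by $B_N$ likewise gives a number $R_{j,N}(M)$, which tends to $R_j(M)$ by density.

Give each $dC^j$ the measure transported by $d$ from the $L^2$ measure on coexact forms.
The exact sequences
\[
0\to dC^{j-1}\to C_0^j\to I^j_\RR\to0,\qquad 0\to J^j_\RR\to C^j/C_0^j\to dC^j\to0
\]
then give measures $m_j'$ on $C_0^j$ and $m_j$ on $C^j/C_0^j$.
Their product does not depend on $M$, because $\mu(I^j)\otimes\mu(J^j)=\mu(L_C^j)$.
We use it to define $q_j$.
Put
\[
\sg_j=\vol(\Gamma_j)/m_j',\qquad\se_j=\vol(E_j)/m_j,\qquad\se_{-1}=1,
\]
so that $\se_j\sg_j=q_j^{1/2}$.

Consider the finite dimensional Euclidean space $\mathcal K=\ker(d|B_N^j)/dA^{j-1}$.
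It lies in two exact sequences, in which each subspace and quotient carries the induced metric:
\begin{gather*}
0\to H^j(A)\to\mathcal K\to(C_0^j,\Gamma_j)\to0,\\
0\to(C^{j-1}/C_0^{j-1},E_{j-1})\to\mathcal K\to H^j(B_N)\to0 .
\end{gather*}
The measures $\mu(L_A^j)\otimes m_j'$ and $m_{j-1}\otimes\mu(L_B^j)$ on $\mathcal K$ agree.
Indeed, each is the product of the measures of the same four pieces: $J^{j-1}$, the image of $L_A^j$ in $L_B^j$, $dC^{j-1}$, and $I^j$.
Dividing the Euclidean volume by this common measure gives $R_j(M')\,\sg_j=\se_{j-1}R_{j,N}(M)$.
Hence
\[
\se_j\,\se_{j-1}=q_j^{1/2}\,R_j(M')/R_{j,N}(M).
\]
Divide by the same identity for $U$, apply \eqref{eqn: BFK}, and take the alternating product over $j\le p$.
The left side telescopes, and we obtain the following.

\begin{lmm}\label{lmm: telescope}
As $N\to\infty$,
\[
\frac{\se_p(M)}{\se_p(U)}\longrightarrow\frac{\cN(M')}{\cN(M)}\cdot\frac{\cN(U)}{\cN(U')} .
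\]
\end{lmm}

On $U$ the form $E_p$ is diagonal.
It is $2\omega_i\coth\ve\omega_i$ on the coexact modes, and is independent of $N$ on the harmonic forms.
So we may define
\begin{equation}\label{eqn: n}
\fn(Y)=\frac{\cN(U)}{\cN(U')}\,\lim_{N\to\infty}\frac{\se_p(U)}{\nu_N}\in(0,\infty).
\end{equation}

\subsection{Integrating over the hypersurface}\label{sec: integrate}

Consider the abelian Lie groups
\begin{align*}
\mathcal P&=\{(x,F):x\in\cG_N,\ F\in\Curv(M';0,x,x)\}/d\cA^p,\\
\mathcal Q&=\{F\in\cC(0,0):F|_Y\in C^k\}/d\cA^p .
\end{align*}
The first is a covering of an open subgroup of $\cG_N$, and so inherits a Haar measure from $dx$.
The second has identity component $d\cB_N^p/d\cA^p=C^p/C_0^p$ and component group $L_B^k/\Tors$.
Forgetting $x$ gives a surjection $\mathcal P\to\mathcal Q$.
Its kernel consists of the flat $x$ for which $(0,x,x)$ has a flat extension to $M'$.
By the cohomology sequence with coefficients in $V/\Lambda$, this is the compact group
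\begin{equation}\label{eqn: T}
\cT=\mathrm{im}\big(H^p(M,\partial M;V/\Lambda)\to H^p(Y;V/\Lambda)\big).
\end{equation}

We compute the pushforward of the Haar measure.
The group $\cT$ is the cokernel of $H^p(M',\partial M';V/\Lambda)\to H^p(M,\partial M;V/\Lambda)$.
The component groups of these two compact groups are $\Tors L_A^k$ and $\Tors L_B^k$.
Since $J^p$ is the kernel of $L_A^k\to L_B^k$, we find
\[
|\pi_0\cT|=T_k(M)\,|\Tors J^p|\,/\,T_k(M').
\]
Give the identity component of $\cT$ volume one.
Because the identity component of $\cG$ also has volume one, the quotient measure on $C^p/C_0^p=J^p_\RR\times\cV_N$ gives $J^p/\Tors$ covolume one.
It is therefore $m_p/|\Tors J^p|$.
So the pushforward measure on $\mathcal Q$ is
\[
\frac{T_k(M)}{T_k(M')}\,m_p=\frac{T_k(M)}{T_k(M')}\,\frac{\vol(E_p)}{\se_p(M)} .
\]

\begin{proof}[Proof of Proposition~\ref{prp: gluing}]
If $\cC(a_0,a)$ is empty, both sides vanish.
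Otherwise, adding a form $d(\rho v)$ shows that it has an element $F_1$ lying over some $x\in\cG$.
The pairs $(x,F)$ that enter the left side then form a torsor for $\mathcal P$.
By the preceding computation and (G1),
\[
\int_{\cG_N}\Phi_{M'}(a_0,x+a,x)\,dx=\frac{\cN(M')\,T_k(M)}{\se_p(M)}\sum_{c\in L_B^k/\Tors}\ \int_{F_1+c+d\cB_N^p}f\DF,
\]
where each $c$ is represented by a form with harmonic restriction to $Y$.
All sums and integrals converge absolutely by (G3).
By (G2) the $c$th term converges to the integral over $F_1+c+d\cB^p$.
By (G3) it has a Gaussian bound in $c$ that is uniform in $N$.
Finally, Lemma~\ref{lmm: telescope} and \eqref{eqn: n} give $\fn(Y)\nu_N\cN(M')/\se_p(M)\to\cN(M)$.

Formula \eqref{eqn: n} is multiplicative and does not involve the orientation or $\theta$.
To see that it does not depend on $\ve$, apply the identity just proved to one fixed cylinder $M$, with $a_0$, $a$, $\theta$ and the source all zero.
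Both sides are then positive, and nothing else in the identity involves $\ve$.
\end{proof}

\subsection{The axioms}

\begin{proof}[Proof of Theorem~\ref{thm: construction}]
Axiom (1) is clear.
Reversing the orientation conjugates the weight and the vacuum, which gives (2).

Suppose that the source on $M$ vanishes near $Y$.
We claim that
\begin{equation}\label{eqn: sew}
\int\Psi_{M'}(a_0,x,x)\,\fn(Y)\,dh\,d\gamma(v)=\Psi_M(a_0),\qquad x=(h,v).
\end{equation}
By Lemma~\ref{lmm: bound} and dominated convergence, the integral is the limit of the integrals in which $v$ is replaced by its projection to $\cV_N$.
The density of $\gamma$ on $\cV_N$ is $\nu_N\vac_Y\vac_{\overline Y}$.
So for smooth $a_0$ the claim is Proposition~\ref{prp: gluing} with $a=0$.
Both sides are continuous in $a_0$, by the same lemma, and the claim follows.

Taking $M'=X\sqcup X'$ gives (3).
Every bordism has the form $\Cyl_t\circ X_0$, so $Z(X)$ is a product of two Hilbert--Schmidt operators and is trace class.
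Its trace is the integral of the product of their kernels.
Applying \eqref{eqn: sew} along $Y\sqcup Y$ gives (4).

For (5) we evaluate \eqref{eqn: series} on $\Cyl_t$, where the modes decouple.
The $i$th oscillator contributes
\[
\exp\Big(-\pi\omega_i\big((v_i^2+v_i'^2)(\coth t\omega_i-1)-2v_iv_i'/\sinh t\omega_i\big)\Big).
\]
This is $(1-e^{-2t\omega_i})^{1/2}$ times Mehler's kernel for $e^{-t\omega_i\mathsf N_i}$, where $\mathsf N_i$ is the number operator.
The zero modes contribute a kernel preserving each component of $\cG(Y)$, namely
\[
\sum_\eta\exp\Big(-\pi t\|F_h\|^2-\pi\|\eta\|^2/t+2\pi i\int_Y\theta(\eta\wedge F_h)\Big),
\]
summed over the harmonic $p$-forms $\eta$ with $h'=h+\eta$.
This kernel is diagonalized by the characters $\xi$ of the torus, which we view as harmonic $l$-forms with periods in $\Lambda^\vee$.
We find $Z(\Cyl_t)=g(t)e^{-t\mathsf H}$, where $g$ is positive and measurable and
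\[
\mathsf H=\pi\|F_h\|^2+\pi\|\xi+\theta F_h\|_{\kappa^{-1}}^2+\sum\omega_i\mathsf N_i .
\]
By (3) the function $g$ is multiplicative, hence exponential.
This proves (5), and also shows that $Z(\Cyl_t)$ is a nonzero positive operator.
\end{proof}

\begin{rmk}
The literature contains different torsion factors for the partition function; compare \cite{DMW} with \cite{Jia}.
Gluing constrains the choice.
Take $\theta$ and the sources to be zero.
Suppose that $\lambda(X)Z(X)$, with $\lambda>0$, is also a field theory, and that on closed manifolds $\lambda$ depends only on the unoriented diffeomorphism type.
Then $\lambda$ is multiplicative under composition, so it defines a character of the cut-and-paste group $SKK_n$.
That group is an extension of the oriented bordism group by a cyclic group generated by $S^n$, which is finite for odd $n$ \cite{KKNO}.
Orientation reversal acts by inversion on the bordism group.
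Hence on closed manifolds $\lambda$ is the $\chi$th power of a constant.~\hfill$\Diamond$
\end{rmk}

\section{Abelian duality}

\subsection{Weyl operators and the Fourier transform}

For $a\in\cG_N$ and $b\in\cG_N^\vee$, define a unitary operator on wave functions by
\[
(W(a,b)\Phi)(x)=e^{2\pi i\langle x,b\rangle}\,\Phi(x+a).
\]
It is the product of a Wilson operator and an 't~Hooft operator along $Y$.
Through \eqref{eqn: wave} it acts on the tensor factor $\cH_N(Y)$, and so on $\cH(Y)$, compatibly as $N$ grows.
By the Stone--von Neumann--Mackey theorem, these operators act irreducibly on $\cH_N(Y)$.
As $N$ varies they therefore span a weakly dense algebra of operators on $\cH(Y)$.

The Fourier transform of a wave function on $\cG_N$ is $y\mapsto\int\Phi(x)e^{2\pi i\langle x,y\rangle}dx$.

\begin{lmm}
On each eigenspace of coexact forms, the Fourier transform of $\vac_Y$ is a nonzero multiple of $\vac_Y^\vee$.
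\end{lmm}

\begin{proof}
Let the eigenvalue be $\omega^2$, and put $F_v=d(e^{\omega t}v)$ on $(-\infty,0]\times Y$.
Then $\vac_Y(v)=e^{-S(F_v)}$.
The $F_v$ are precisely the closed and coclosed $L^2$ forms of degree $k$ in this eigenspace.
So $\star$ carries them to the analogous forms $G_{v'}$ of the dual theory, and Stokes' theorem gives $[F_v,G_{v'}]=\int_Yv\wedge dv'$.
Hence for $G=G_{v'}$ the critical point in Lemma~\ref{lmm: legendre} lies in the complex span of the $F_v$.
The Fourier transform of a Gaussian is a constant times the critical value, which here is $e^{-S^\vee(G_{v'})}$.
\end{proof}

Normalize the Fourier transform to be a positive multiple, and unitary, on the factor $L^2(\cG)$.
On each eigenspace, normalize it to send $\vac$ to $\vac^\vee$.
These maps are compatible as $N$ grows, and define a unitary operator $\fF^0_Y\colon\cH(Y)\to\cH^\vee(Y)$.
It is natural for isometries and compatible with disjoint union and orientation reversal.
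The operator $W^\vee=\fF^0_YW(a,b)(\fF_Y^0)^{-1}$ is given by
\begin{equation}\label{eqn: dual weyl}
(W^\vee\Phi)(y)=e^{-2\pi i\langle a,y+b\rangle}\,\Phi(y+b),
\end{equation}
so translation and multiplication have changed places.

\subsection{A statement of duality}

The function $\alpha$ of \eqref{eqn: alpha} is multiplicative under gluing.
Indeed, closed manifolds of odd dimension have $\chi=0$, and the signature is additive by Novikov's theorem.
Also $\alpha(\overline X)=\overline{\alpha(X)}$.
Thus $\alpha$ is an invertible topological field theory, all of whose state spaces are $\CC$.

\begin{thm}\label{thm: duality}
For all $n\ge2$ and $0\le p\le n-2$, and every lattice and coupling, there is a unitary isomorphism of field theories $Z\cong\alpha\otimes Z^\vee$.
That is, there are unitary operators $\fF_Y\colon\cH(Y)\to\cH^\vee(Y)$, natural for isometries and compatible with disjoint union and orientation reversal, such that
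\[
\fF_{Y_1}\,Z(X;u,w)=\alpha(X)\,Z^\vee\big(X;w,-(-1)^{kl}u\big)\,\fF_{Y_0}
\]
for every bordism $X\colon Y_0\to Y_1$ and every source $(u,w)$.
The operator $\fF_Y$ is the Fourier transform $\fF_Y^0$ times a phase, and the phase is $1$ if $\theta=0$.
In particular it exchanges Wilson and 't~Hooft operators as in \eqref{eqn: dual weyl}.
\end{thm}

\begin{rmk}
For $\theta=0$, the critical point equation of Lemma~\ref{lmm: legendre} reads $\kappa\star F=iG$.
Apart from a constant factor, which includes the Euclidean $i$, this is the equation of the charge-discretized theory of \cite{EGSW}.
The operator $\fF$ is the quantum counterpart of exchanging $F$ and $G$ there.
The theorem also identifies the field theory by which a Maxwell theory and its dual differ: it is $\alpha$, in which no torsion appears.~\hfill$\Diamond$
\end{rmk}

\subsection{Closed manifolds}

Let $M$ be closed.
Write $t_j^\circ$, $T_j^\circ$, $D_j^\circ$ for our invariants when $\Lambda=\ZZ$ and $\kappa=1$.
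Write $\cov_j$ for the covolume of $H^j(M;\ZZ)/\Tors$, and $b_j$ for its rank.
We use the Cheeger--M\"uller theorem \cite{Che,Mul} for trivial coefficients, in the form
\begin{equation}\label{eqn: CM}
\prod_{j=0}^n(t_j^\circ)^{(-1)^j}=1 .
\end{equation}
This is also the form used in \cite[(2.30)]{DMW}.

\begin{prp}\label{prp: closed}
Let $\Omega_\Lambda^k$ be the group of closed forms with periods in $\Lambda$.
For every weight $f$,
\[
\cN\,T_k\int_{\Omega^k_\Lambda}f\DF=\alpha(M)\,\cN^\vee\,T_l^\vee\int_{\Omega^l_{\Lambda^\vee}}\hat f\DG .
\]
\end{prp}

\begin{proof}
The action and the pairing $[\ ,\ ]$ respect the splitting into harmonic forms and their complement.
So we can write $f=f_0f_1$ and $\hat f=\hat f_0\hat f_1$ accordingly.

We first show that $f_1$ and $\hat f_1$ have the same integral over exact forms.
Work in the complement of the harmonic forms, where the closures of the exact $k$-forms and the exact $l$-forms are each other's annihilators.
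Let $F_*$ be the critical point of $\log f_1$ along exact forms.
The differential of $\log f_1$ at $F_*$ is then $-2\pi i[\,\cdot\,,G_*]$, with $G_*$ in the complexified closure of the exact forms.
So $F_*$ is the critical point that computes $\hat f_1(G_*)$, and $\hat f_1(G_*)=f_1(F_*)$.
The differential of $\log\hat f_1$ at $G_*$ is $2\pi i[F_*,\,\cdot\,]$, which vanishes on exact forms.
Hence $G_*$ is critical along exact forms, as required.

The two lattices of harmonic forms are dual under $[\ ,\ ]$.
Poisson summation gives
\[
\sum f_0=\cov_k^{-r}\,|\det K|^{-b_k/2}\,e^{-\frac i2\sigma\arg\det K}\sum\hat f_0 .
\]
Here the Gaussian integral is computed on the eigenspaces of $\star$, as in Lemma~\ref{lmm: legendre}.

It remains to compare the prefactors.
We have $T_j=(T_j^\circ)^r$ and $t_j=(t_j^\circ)^r(\det\kappa)^{b_j/2}$.
Poincar\'e duality gives $\cov_{n-j}=\cov_j^{-1}$, $T_{n-j}^\circ=T_{j+1}^\circ$, and $D_{n-1-j}^\circ=D_j^\circ$.
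Substituting these in the denominator below, we find
\[
\frac{\cov_k^{-1}\,T_k^\circ\prod_{j<k}(t_j^\circ)^{(-1)^{p-j}}}{T_l^\circ\prod_{j<l}(t_j^\circ)^{(-1)^{l-1-j}}}=\prod_{j=0}^n(t_j^\circ)^{(-1)^{p-j}}=1,
\]
by \eqref{eqn: CM}.
Put $s=\sum_{j<k}(-1)^{p-j}b_j$ and $s^\vee=\sum_{j>k}(-1)^{p-j}b_j$, so that $s+s^\vee-b_k=(-1)^p\chi$.
What is left of the ratio of the two sides, apart from the phase, is
\[
(\det\kappa)^{s/2}\,(\det\kappa^\vee)^{-s^\vee/2}\,|\det K|^{-b_k/2}.
\]
In all cases $\det\kappa^\vee=\det\kappa/|\det K|^2$.
Moreover either $K=\kappa$, or $n=2k$ and $s=s^\vee$.
Either way the expression equals $|\det K|^{(-1)^p\chi/2}$.
For odd $n$ we have $\chi=0$.
\end{proof}

\subsection{From closed manifolds to bordisms}

Let $M_1$ and $M_2$ be bordisms from $\varnothing$ to $Y$, with sources.
Write $\Psi_1,\Psi_2$ for their states, and $\Psi_1^\vee,\Psi_2^\vee$ for the states of the dual theory with the dual sources \eqref{eqn: dual source}.
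Put $M=M_1\cup_Y\overline M_2$, so that $M'=M_1\sqcup\overline M_2$.

\begin{lmm}\label{lmm: coefficients}
For all $a\in\cG_N$ and $b\in\cG_N^\vee$, with $W^\vee$ as in \eqref{eqn: dual weyl},
\[
\big(\Psi_2,\,W(a,b)\Psi_1\big)=\alpha(M)\,\big(\Psi_2^\vee,\,W^\vee\Psi_1^\vee\big).
\]
\end{lmm}

\begin{proof}
We argue as for \eqref{eqn: sew}.
Translation by $a$ affects only finitely many oscillators, so \eqref{eqn: bound} still gives dominated convergence.
The two inner products are therefore the limits of
\begin{align*}
&\fn\,\nu_N\int_{\cG_N}e^{2\pi i\langle x,b\rangle}\,\Phi_{M'}(x+a,x)\,dx,\\
&\fn^\vee\nu_N^\vee\int_{\cG_N^\vee}e^{-2\pi i\langle a,y+b\rangle}\,\Phi^\vee_{M'}(y+b,y)\,dy .
\end{align*}

Suppose first that $\cC^\vee(b)$ is empty, so that the second integral vanishes.
Then $c(b)$ is not a difference of classes restricted from $M_1$ and $M_2$.
So it has nonzero image in $H^{l+1}(M;\Lambda^\vee)$ under the Mayer--Vietoris map.
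By Poincar\'e duality this image pairs nontrivially with $H^p(M;V/\Lambda)$.
Thus $e^{2\pi i\langle\cdot,b\rangle}$ is a nontrivial character of the group $\cT$ of \eqref{eqn: T}.
Since $\Phi_{M'}(x+a,x)$ is invariant under $\cT$, the first integral vanishes too.
The case where $\cC(a)$ is empty is symmetric.

In the remaining case, choose $F_0\in\Curv(M';x_0+a,x_0)$ and $G_0\in\Curv^\vee(M';y_0+b,y_0)$.
For any $F$ and $G$ of this kind, lying over $x$ and $y$, equation \eqref{eqn: stokes} on $M_1$ and $M_2$ gives
\begin{equation}\label{eqn: jump}
[F,G]\equiv\langle x,b\rangle+\langle a,y+b\rangle\pmod\ZZ .
\end{equation}
Using $G=G_0$ in the first integral and $F=F_0$ in the second, we absorb the two characters into the weights.
By Proposition~\ref{prp: gluing} the inner products are then
\begin{align*}
&e^{-2\pi i\langle a,y_0+b\rangle}\,\cN\,T_k\int_{F_0+\Omega^k_\Lambda}f(F)\,e^{2\pi i[F,G_0]}\DF,\\
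&e^{2\pi i\langle x_0,b\rangle}\,\cN^\vee T_l^\vee\int_{G_0+\Omega^l_{\Lambda^\vee}}\hat f(G)\,e^{-2\pi i[F_0,G]}\DG,
\end{align*}
where $f$ is the weight of the source on $M$.
Apply Proposition~\ref{prp: closed} to the weight $f(F+F_0)e^{2\pi i[F+F_0,G_0]}$.
Its transform is $\hat f(G+G_0)e^{-2\pi i[F_0,G]}$.
So, apart from the leading phases, the first expression is $\alpha(M)e^{2\pi i[F_0,G_0]}$ times the second.
The phases cancel by \eqref{eqn: jump}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: duality}]
The Weyl operators span a weakly dense algebra.
So the lemma gives an equality of operators of rank at most one:
\[
|\fF^0\Psi_1\rangle\langle\fF^0\Psi_2|=\alpha(M_1)\,\overline{\alpha(M_2)}\ |\Psi_1^\vee\rangle\langle\Psi_2^\vee| .
\]
Taking $M_2=M_1$ shows that $\fF^0\Psi_1=\zeta\,\alpha(M_1)\Psi_1^\vee$ with $|\zeta|=1$.
Taking $M_2$ arbitrary shows that $\zeta$ is the same for all fillings of $Y$ with nonzero state.
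We obtain a phase $\zeta(Y)$, defined whenever such a filling exists.

It is an isometry invariant and is multiplicative under disjoint union.
For the cylinder we get $\fF^0Z(\Cyl_t)(\fF^0)^{-1}=\zeta(\overline Y\sqcup Y)\,Z^\vee(\Cyl_t)$.
Both cylinder operators are positive and nonzero, so $\zeta(\overline Y\sqcup Y)=1$.

Thus $\zeta$ is a character of a submonoid of the free abelian group on isometry classes of connected oriented $Y$.
As $U(1)$ is divisible, it extends to the whole group, and the extension satisfies $\zeta(\overline Y)=\zeta(Y)^{-1}$.
Put $\fF_Y=\zeta(Y)^{-1}\fF^0_Y$.
Then $\fF_{\partial X}\Psi_X=\alpha(X)\Psi_X^\vee$ for every $X$.
Reading $\Psi_X$ as a kernel gives the stated identity.

Finally let $\theta=0$, and let $Y$ bound $M_1$ with zero source.
By \eqref{eqn: series}, $\Psi_1$ and $\Psi_1^\vee$ are nonnegative, and they are positive over the identity components of $\cG$ and $\cG^\vee$.
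Let $\phi$ be the convolution square of a nonnegative even bump function at the identity of $\cG^\vee$, viewed as a vector in $\cH^\vee(Y)$.
Both $\phi$ and $(\fF^0)^{-1}\phi$ are nonnegative.
So $(\phi,\fF^0\Psi_1)\ge0$ and $(\phi,\Psi_1^\vee)>0$.
Since $\alpha>0$, this forces $\zeta(Y)=1$, and we take the trivial extension.
\end{proof}

\subsection{Shifting $\theta$, and the three examples}

Let $n=2k$.
Let $B$ be an integral bilinear form on $\Lambda$, and put $\Theta=B+(-1)^kB^T$ and $\cs_Y(x)=\langle x,Bx\rangle$.
By \eqref{eqn: stokes},
\begin{equation}\label{eqn: cs}
\tfrac12\int_M\Theta(F\wedge F)\equiv\cs_Y(x)\pmod\ZZ\qquad\text{for }F\in\Curv(M;x).
\end{equation}
Replacing $\theta$ by $\theta+\Theta$ multiplies $f_{u,w}$ by $\exp(i\pi\int\Theta(F\wedge F))$ and replaces $w$ by $w+\Theta u$.
Also $\cs_Y(h+v)=\cs_Y(h)+\frac12\int_Y\Theta(v\wedge dv)$, and the last term is the change in the vacuum.
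This proves the following.

\begin{prp}\label{prp: shift}
Multiplication by $e^{2\pi i\cs_Y(h)}$ is a unitary isomorphism of field theories carrying $Z_{\kappa,\theta}(X;u,w+\Theta u)$ to $Z_{\kappa,\theta+\Theta}(X;u,w)$.
\end{prp}

\begin{eg}[$S$-duality in four dimensions]
Take $n=4$, $p=1$, $\Lambda=\ZZ$, and $\tau=\theta+i\kappa$, so that $K=\tau/i$.
Theorem~\ref{thm: duality} is an isomorphism of field theories
\[
Z_{-1/\tau}\ \cong\ (\tau/i)^{(\chi+\sigma)/4}\ \big(\overline{\tau/i}\big)^{(\chi-\sigma)/4}\otimes Z_\tau .
\]
Up to orientation conventions and a constant phase, the exponents are Witten's modular weights \cite{Wit}.
Proposition~\ref{prp: shift} gives $Z_{\tau+2}\cong Z_\tau$.

On spin bordisms we also have $Z_{\tau+1}\cong Z_\tau$.
Every spin $3$-manifold with a circle bundle bounds, and closed spin $4$-manifolds have even intersection form.
So \eqref{eqn: cs} with $\Theta=1$ defines $\cs_Y$, and the same proof applies.
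On spin bordisms, therefore, any two couplings related by $SL(2,\ZZ)$ give theories that are isomorphic up to an invertible topological theory.~\hfill$\Diamond$
\end{eg}

\begin{eg}[$T$-duality in two dimensions]
For $n=2$ and $p=0$, the theory is the $\sigma$-model into $V/\Lambda$ with metric $\kappa$ and $B$-field $\theta$.
We obtain $Z_K\cong(\det K)^{\chi/2}\otimes Z_{K^{-1}}$.
The first factor is the familiar shift of the dilaton.~\hfill$\Diamond$
\end{eg}

\begin{eg}[The photon and the scalar in three dimensions]
For $n=3$ we have $\alpha=1$.
The Fourier transform described in the introduction is an isomorphism from the compact boson at coupling $\kappa$ to Maxwell theory at coupling $1/\kappa$, with no correction.~\hfill$\Diamond$
\end{eg}

\appendix

\section{Gluing the determinant of $d^*d$}

We prove \eqref{eqn: BFK}, keeping the notation of Section~\ref{sec: zero modes} and fixing the degree $j$.
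The method is to add a mass.
For $z>0$, give $B^j$ the Hilbert norm $\|\beta\|_z^2=\|d\beta\|^2+z\|\beta\|^2$.
For $a\in C^j$ put
\[
Q_z^M(a)=\min\{\|\beta\|_z^2:\beta\in B_N^j,\ \beta|_Y=a\},\qquad \cR_N(z)=\det Q_z^M/\det Q_z^U .
\]
The value $Q_z^M(a)$ does not depend on $N$, once $a\in C^j$.
We write $\beta_z(a)$ for the minimizer.

\subsection{Small mass}

Fix $N$, and let $\beta$ realize the minimum $E_j(a)$.
Then
\[
E_j(a)+z\|\beta_z(a)\|^2\le Q_z^M(a)\le E_j(a)+z\|\beta\|^2 .
\]
So $Q_z^M\to E_j$ as $z\to0$, and $\beta_z(a)$ stays bounded.
For $a\in C_0^j$ we have $z^{-1}Q_z^M(a)\le\Gamma_j(a)$.
The weak limit points of $\beta_z(a)$ are then closed extensions of $a$, so $z^{-1}Q_z^M(a)\to\Gamma_j(a)$.
If $\beta$ is a closed extension of $a$, the mixed terms are $Q_z^M(a,a')=z(\beta,\beta_z(a'))=O(z)$.
Hence
\begin{equation}\label{eqn: small z}
\lim_{z\to0}z^{-m}\cR_N(z)=q_j(M)/q_j(U),
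\end{equation}
where $m$ is the difference between the dimensions of $C_0^j$ for $M$ and for $U$.
It does not depend on $N$.

\subsection{Removing the cutoff}

Choose an orthonormal basis $e_i$ of eigenforms of degree $j$ on $Y$, each exact, coexact, or harmonic.
Let $\lambda_i$ be the eigenvalues, and put $\mu_i=\sqrt{\lambda_i+z}$.
On the collar, $\|\beta\|_z^2$ is an orthogonal sum over modes.
Let $s(t)$ be the coefficient of $e_i$.
After minimizing over the $dt$-component, this mode contributes $\int(s'^2+\mu_i^2s^2)\,dt$, multiplied by $z/\mu_i^2$ if $e_i$ is exact.
So $Q_z^U$ is diagonal.
Freeing the two ends of the collar replaces $\coth\ve\mu_i$ by $\tanh\ve\mu_i$.
Restricting from $M$ to $U$, and extending by zero from $U$ to $M$, we obtain
\begin{equation}\label{eqn: squeeze}
\mathrm{diag}(\tanh^2\ve\mu_i)\,Q_z^U\ \le\ Q_z^M\ \le\ Q_z^U .
\end{equation}
Schur complements are monotone, so for $N'>N$,
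\[
\prod_{\lambda_i>N^2}\tanh^2(\ve\sqrt{\lambda_i})\ \le\ \cR_{N'}(z)/\cR_N(z)\ \le\ 1 .
\]
Thus $\log\cR_N$ converges, uniformly in $z>0$, to a limit $\log\cR$.
By \eqref{eqn: squeeze}, $\cR(z)\to1$ as $z\to\infty$.
By uniformity and \eqref{eqn: small z},
\begin{equation}\label{eqn: two limits}
\lim_{z\to0}z^{-m}\cR(z)=\lim_{N\to\infty}q_j(M)/q_j(U)\in(0,\infty).
\end{equation}

\subsection{A resolvent trace}

Let $P$ denote $d^*d$, with $d$ on its minimal domain, on any of the four manifolds.
Operators on $U$ and $U'$ are extended by zero to $L^2(M)$.
We write $\sum\pm$ for the sum over $M,M',U,U'$ with signs $+,-,-,+$.
We claim that
\begin{equation}\label{eqn: krein}
\frac d{dz}\log\cR(z)=\Tr\sum\pm(P+z)^{-1}.
\end{equation}

Let $\iota\colon B^j\to L^2$ be the inclusion, and let $\Pi$ denote orthogonal projection in $B^j$.
The four resolvents are $\iota\Pi\iota^*$ for the subspaces $B,A,B(U),A(U)$.
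The derivative of $Q_z^M(a)$ is $\|\beta_z(a)\|^2$, and the minimizers form the orthogonal complement $B_N\ominus A$.
Therefore
\[
\frac d{dz}\log\cR_N(z)=\Tr\,\iota\big(\Pi_{B_N\ominus A}-\Pi_{B_N(U)\ominus A(U)}\big)\iota^* .
\]

The normalized minimizers $\phi_i$ on $U$ define an isometry $\mathsf R\colon\ell^2\to B^j$ onto $B(U)\ominus A(U)$.
The corresponding minimizers on $M$ define $\mathsf R'=(1-\Pi_A)\mathsf R$.
By \eqref{eqn: squeeze}, we have $\|\Pi_A\phi_i\|_z\le\sech\ve\mu_i$ and $\mathsf R'^*\mathsf R'\ge\tanh^2(\ve\sqrt z)$.
So $\mathsf R-\mathsf R'$ is trace class, and $\mathsf R'$ is an isomorphism onto $B\ominus A$.
If $\mathsf p$ is the coordinate projection of $\ell^2$ at cutoff $N$, the difference of projections above is
\[
\mathsf R'\mathsf p\,(\mathsf p\mathsf R'^*\mathsf R'\mathsf p)^{-1}\,\mathsf p\mathsf R'^*-\mathsf R\mathsf p\mathsf R^*,
\]
with the inverse taken on the range of $\mathsf p$.
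It converges in trace norm to $\Pi_{B\ominus A}-\Pi_{B(U)\ominus A(U)}$, with bounds that are locally uniform in $z$.
This proves \eqref{eqn: krein}.

\subsection{Heat kernels}

On each of the four manifolds $Pe^{-tP}=d^*d\,e^{-t\Delta}$, where $\Delta$ is the Hodge Laplacian with relative boundary conditions.
Write $e^{-t\Delta}$ as a Gaussian superposition of the operators $\cos(s\sqrt\Delta)$, and split off smoothly a part with $|s|\le\ve/4$.
By finite propagation speed, that part cancels in $\sum\pm$.
Indeed, on forms supported within $\ve/2$ of $Y$, the term of $M$ cancels that of $U$, and $M'$ cancels $U'$.
On forms supported elsewhere, $M$ cancels $M'$, and $U$ cancels $U'$.
The rest is $O(t^L(1+\Delta)^{-L})$ for every $L$.
By Weyl's law, $\sum\pm Pe^{-tP}$ thus has trace norm $O(t^\infty)$ as $t\to0$.
Its trace norm decays exponentially as $t\to\infty$.

Let $\vartheta(t)$ be the alternating sum of the four heat traces over the nonzero spectrum of $P$.
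We have shown that $\vartheta'(t)=O(t^\infty)$, so $\vartheta(t)=\vartheta_0+O(t^\infty)$ for a constant $\vartheta_0$.
Now
\[
(P+z)^{-1}=z^{-1}\Big(1-\int_0^\infty e^{-tz}Pe^{-tP}dt\Big),
\]
and the identity terms cancel in $\sum\pm$.
So \eqref{eqn: krein} becomes
\[
\frac d{dz}\log\cR(z)=z^{-1}\int_0^\infty e^{-tz}\vartheta'(t)\,dt=\int_0^\infty e^{-tz}(\vartheta(t)-\vartheta_0)\,dt .
\]
Integrating from $z=\infty$ gives $\log\cR(z)=-\int_0^\infty e^{-tz}(\vartheta(t)-\vartheta_0)\,dt/t$.

On the other hand, the alternating sum of the zeta functions of the nonzero spectra, shifted by $z$, is
\[
\vartheta_0z^{-s}+\frac1{\Gamma(s)}\int_0^\infty t^{s-1}e^{-tz}(\vartheta(t)-\vartheta_0)\,dt .
\]
Minus its derivative at $s=0$ is $\vartheta_0\log z+\log\cR(z)$.
This derivative is continuous at $z=0$, because $\vartheta$ decays exponentially.
Hence
\[
\lim_{z\to0}z^{\vartheta_0}\cR(z)=\frac{D_j(M)\,D_j(U')}{D_j(M')\,D_j(U)} .
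\]
This limit and \eqref{eqn: two limits} are both finite and nonzero.
So $\vartheta_0=-m$ and the two limits agree, which is \eqref{eqn: BFK}.\qed

\begin{thebibliography}{EGSW}

\bibitem[BBSS]{BBSS} C.~Becker, M.~Benini, A.~Schenkel, and R.~J.~Szabo, \emph{Abelian duality on globally hyperbolic spacetimes}, Comm. Math. Phys. \textbf{349} (2017), 361--392.

\bibitem[BL]{BL} J.~Br\"uning and M.~Lesch, \emph{Hilbert complexes}, J. Funct. Anal. \textbf{108} (1992), 88--132.

\bibitem[BFK]{BFK} D.~Burghelea, L.~Friedlander, and T.~Kappeler, \emph{Meyer--Vietoris type formula for determinants of elliptic differential operators}, J. Funct. Anal. \textbf{107} (1992), 34--65.

\bibitem[Car]{Car} G.~Carron, \emph{D\'eterminant relatif et la fonction Xi}, Amer. J. Math. \textbf{124} (2002), 307--352.

\bibitem[Che]{Che} J.~Cheeger, \emph{Analytic torsion and the heat equation}, Ann. of Math. \textbf{109} (1979), 259--322.

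\bibitem[CS]{CS} J.~Cheeger and J.~Simons, \emph{Differential characters and geometric invariants}, Lecture Notes in Math. \textbf{1167}, Springer, 1985, 50--80.

\bibitem[DO]{DO} H.~G.~D\'iaz-Mar\'in and R.~Oeckl, \emph{Quantum abelian Yang--Mills theory on Riemannian manifolds with boundary}, SIGMA \textbf{14} (2018), 105.

\bibitem[DMW]{DMW} W.~Donnelly, B.~Michel, and A.~C.~Wall, \emph{Electromagnetic duality and entanglement anomalies}, Phys. Rev. D \textbf{96} (2017), 045008; arXiv:1611.05920.

\bibitem[Ell]{Ell} C.~Elliott, \emph{Abelian duality for generalized Maxwell theories}, Math. Phys. Anal. Geom. \textbf{22} (2019).

\bibitem[EGSW]{EGSW} C.~Elliott, O.~Gwilliam, I.~Saberi, and B.~R.~Williams, \emph{Duality of generalized Maxwell theories as an equivalence in derived geometry}, arXiv:2603.19161.

\bibitem[FMS]{FMS} D.~S.~Freed, G.~W.~Moore, and G.~Segal, \emph{Heisenberg groups and noncommutative fluxes}, Ann. Physics \textbf{322} (2007), 236--285.

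\bibitem[GKR]{GKR} C.~Guillarmou, A.~Kupiainen, and R.~Rhodes, \emph{Compactified imaginary Liouville theory}, arXiv:2310.18226.

\bibitem[HLZ]{HLZ} R.~Harvey, B.~Lawson, and J.~Zweck, \emph{The de Rham--Federer theory of differential characters and character duality}, Amer. J. Math. \textbf{125} (2003), 791--847.

\bibitem[Jia]{Jia} S.~Jiang, \emph{Higher abelian gauge theory in BV formalism}, arXiv:2609.17518.

\bibitem[Kan]{Kan} S.~Kandel, \emph{Functorial quantum field theory in the Riemannian setting}, arXiv:1502.07219.

\bibitem[KKNO]{KKNO} U.~Karras, M.~Kreck, W.~D.~Neumann, and E.~Ossa, \emph{Cutting and pasting of manifolds; SK-groups}, Publish or Perish, 1973.

\bibitem[Lee]{Lee} Y.~Lee, \emph{Burghelea--Friedlander--Kappeler's gluing formula for the zeta-determinant and its applications to the adiabatic decompositions of the zeta-determinant and the analytic torsion}, arXiv:math/0304250.

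\bibitem[MS]{MS} G.~W.~Moore and V.~Saxena, \emph{TASI lectures on topological field theories and differential cohomology}, arXiv:2510.07408.

\bibitem[M\"ul]{Mul} W.~M\"uller, \emph{Analytic torsion and $R$-torsion of Riemannian manifolds}, Adv. Math. \textbf{28} (1978), 233--305.

\bibitem[Pic]{Pic} D.~Pickrell, \emph{$P(\phi)_2$ quantum field theories and Segal's axioms}, Comm. Math. Phys. \textbf{280} (2008), 403--425.

\bibitem[Pos]{Pos} H.~Posthuma, \emph{The Heisenberg group and conformal field theory}, arXiv:0706.4262.

\bibitem[Seg]{Seg} G.~Segal, \emph{The definition of conformal field theory}, London Math. Soc. Lecture Note Ser. \textbf{308}, Cambridge Univ. Press, 2004, 421--577.

\bibitem[Ver]{Ver} E.~Verlinde, \emph{Global aspects of electric-magnetic duality}, Nuclear Phys. B \textbf{455} (1995), 211--225.

\bibitem[Wit]{Wit} E.~Witten, \emph{On $S$-duality in abelian gauge theory}, Selecta Math. \textbf{1} (1995), 383--410.

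\end{thebibliography}

\end{document}
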